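\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the existence of densities for stochastic equations
with anisotropic L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:} Friesen, Jin and R\"udiger proved existence and Besov
regularity of densities for stochastic differential equations with bounded
H\"older coefficients and anisotropic L\'evy noise. We give a short proof of
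their theorem. On a small time interval we condition on the absence of large
jumps, freeze the noise coefficient, and replace the drift by its conditional
expectation. The only estimate on stochastic integrals that we need is It\^o's
isometry, and one argument covers both parameter regimes of the theorem. The
moment assumption on the large jumps turns out to be unnecessary.
\end{quote}

\section{Introduction}

We consider the equation
\begin{equation}\label{SDE}
 dX(t)=b(X(t))\,dt+\sigma(X(t-))\,dZ(t)
\end{equation}
with bounded Borel coefficients $b:\R^d\to\R^d$ and
$\sigma:\R^d\to\R^{d\times d}$. The noise is a L\'evy process in $\R^d$ with
\begin{equation}\label{SYMBOL}
 \E[e^{i\xi\cdot Z(t)}]=e^{-t\Psi(\xi)},\qquad
 \Psi(\xi)=\int_{\R^d}\bigl(1-e^{i\xi\cdot z}+i\,\xi\cdot z\,\one_{\{|z|\le1\}}\bigr)\,\nu(dz).
\end{equation}
The question is whether $X(t)$ has a density on
$\Gamma=\{x:\det\sigma(x)\ne0\}$ when $b$ and $\sigma$ are merely H\"older
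continuous.

Fournier and Printems \cite{FP} approached this in dimension one by freezing the
coefficients on $[t-\e,t]$. Debussche and Romito \cite{DR} combined freezing with
a duality argument in Besov spaces, which works in any dimension, and Debussche
and Fournier \cite{DF} applied this to stable-like noise; see also \cite{R}.
Friesen, Jin and R\"udiger \cite{FJR} extended the result to anisotropic noise,
such as a vector of independent stable processes with different indices. For
symmetric cylindrical noise, uniformly elliptic $\sigma$ and no drift, the
parametrix method has since given weak uniqueness and finer information on the
density \cite{KKR}.

The only proof of the main theorem of \cite{FJR} known to us is the original one.
It needs a duality lemma in anisotropic H\"older--Zygmund spaces, fractional
moment bounds for stochastic integrals, and two different approximations of
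$X(t)$, depending on an exponent $\gamma$ that measures the small jumps. For
$\gamma<1$ the approximation involves an Euler scheme, with a second time step,
for an auxiliary ordinary differential equation. We replace all of this by three
observations.
\begin{enumerate}
\item[(1)] Jumps larger than $\e^p$, where $p<1/\gamma$, are unlikely on
$[t-\e,t]$. After conditioning on their absence, every estimate can be made in
$L^2$.
\item[(2)] The drift need not be approximated explicitly. Its distance to its
conditional expectation given $\F_{t-\e}$ satisfies a closed inequality, for
every value of $\gamma$.
\item[(3)] The densities of the approximations converge in $L^1$ at a polynomial
rate. This gives existence and Besov regularity together.
\end{enumerate}

These observations have antecedents. The form of the approximation, the weight
$1/|\sigma^{-1}|$, and the transfer of the compensator into the drift are taken
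from \cite{DF,FJR}. Cutting jumps at a level depending on the time scale is
classical \cite{P}, and is used for parametrix constructions in \cite{KKS,KKR}.
The comparison of a drift with its conditional expectation comes from
regularisation by additive noise: see \cite[Section 2.3]{G}, \cite{BDG} and
\cite[Section 5.4]{B}, and see \cite{AGRT} for an application to densities under
fractional noise. Observation (3) is an elementary case of the interpolation
principle of Bally and Caramellino \cite{BC}, and rests on the mollification
argument behind Hardy--Landau--Littlewood inequalities \cite{BKZ}. Our
contribution is to combine (1) and (2) so that the approximation step becomes a
single short $L^2$ computation. No result of these papers is used in the proofs.

\section{Statement of the results}

\subsection{The L\'evy noise}

Write $\Delta_hf(x)=f(x+h)-f(x)$, let $\|\cdot\|_1$ be the norm of $L^1(\R^d)$,
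and let $e_1,\dots,e_d$ be the standard basis. The noise is subject to one
smoothing condition.
\begin{enumerate}
\item[(A1)] There are $\alpha_1,\dots,\alpha_d\in(0,2)$, $t_0\in(0,1]$ and $C>0$
such that, for $0<t\le t_0$, the variable $Z(t)$ has a density $f_t$ with
\[
 \|\Delta_{he_k}f_t\|_1\le C|h|\,t^{-1/\alpha_k},\qquad h\in\R,\quad k=1,\dots,d.
\]
\end{enumerate}
We put $\alpha=\min_k\alpha_k$.

\begin{Remark}\rm
In \cite{FJR} this condition is displayed as
$\limsup_{t\to0}t^{1/\alpha_k}\|\Delta_{he_k}f_t\|_1\le C|h|$. It must be read
uniformly in $h$, as above, and this is how it is used in
\cite[Proposition 5.3]{FJR}. Indeed, for fixed $h$ the upper limit is zero for
any family of densities. Under that reading the gamma process would be a
counterexample to the theorem, since it has $\|\Delta_hf_t\|_1\ge c_t|h|^t$ for
$|h|\le1$, with $c_t>0$.
\end{Remark}

Condition (A1) forces the noise to have many small jumps.

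\begin{Lemma}\label{INDEX}
If (A1) holds and $\int_{|z|\le1}|z_k|^\gamma\nu(dz)<\infty$ for some
$\gamma\in(0,2]$, then $\gamma\ge\alpha_k$.
\end{Lemma}
\begin{proof}
Let $t\le t_0$ and $u=t^{-1/\gamma}\ge1$. From
$1-\cos x\le2(1\wedge|x|^\gamma)$ we get
$t\operatorname{Re}\Psi(ue_k)\le K:=2\int(1\wedge|z_k|^\gamma)\,\nu(dz)$.
Evaluating the Fourier transform of $\Delta_{(\pi/u)e_k}f_t$ at $ue_k$ gives
$2e^{-K}\le\|\Delta_{(\pi/u)e_k}f_t\|_1\le Ct^{1/\gamma-1/\alpha_k}$. Now let
$t\to0$.
\end{proof}

\subsection{Besov space and notation}

Let $a_k=d\,\alpha_k^{-1}/\sum_j\alpha_j^{-1}$. For $0<\lambda<\min_ka_k$, the
anisotropic Besov space $B^{\lambda,a}_{1,\infty}(\R^d)$ has the norm
\[
 \|g\|_{B^{\lambda,a}_{1,\infty}}=\|g\|_1+\sum_{k=1}^d\sup_{0<|h|\le1}
 |h|^{-\lambda/a_k}\|\Delta_{he_k}g\|_1 .
\]
Matrices carry the operator norm. We use the weight
\[
 w(x)=\inf_{|y|=1}|\sigma(x)y|,
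\]
which equals $1/|\sigma(x)^{-1}|$ on $\Gamma$ and vanishes elsewhere. It is
bounded, and $|w(x)-w(y)|\le|\sigma(x)-\sigma(y)|$.

A solution is a c\`adl\`ag adapted process satisfying \eqref{SDE} on some
stochastic basis $(\Omega,\F,(\F_t),\P)$ on which $Z$ is an $(\F_t)$-L\'evy
process. We write $\mu_t$ for the law of $X(t)$. Constants $C$ can change between
occurrences, but never depend on $t$, $\e$, $h$ or the solution.

\subsection{General case}

\begin{enumerate}
\item[(A2)] The coefficients are bounded, and for some $\beta\in[0,1]$ and
$\chi\in(0,1)$,
\[
 |b(x)-b(y)|\le C|x-y|^\beta,\qquad|\sigma(x)-\sigma(y)|\le C|x-y|^\chi .
\]
\end{enumerate}

\begin{Theorem}\label{MAIN}
Assume (A1) and (A2). Suppose that some $\gamma\in(0,2]$ satisfies
$\int_{|z|\le1}|z|^\gamma\nu(dz)<\infty$ and
\begin{equation}\label{COND}
 \min\Bigl\{1+\frac\beta\gamma,\ \frac1{1\vee\gamma}+\frac\chi\gamma\Bigr\}>\frac1\alpha .
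\end{equation}
Then there are $\lambda\in(0,1)$ and $C>0$ such that, for every solution of
\eqref{SDE} and every $t>0$, the measure $w(x)\mu_t(dx)$ has a density $g_t$ with
\begin{equation}\label{BESOV}
 \|g_t\|_{B^{\lambda,a}_{1,\infty}}\le C\,(1\wedge t)^{-1/\alpha}.
\end{equation}
Consequently $\mu_t$ has the density $g_t/w$ on $\Gamma$.
\end{Theorem}

This contains the main theorem of \cite{FJR}, Theorem 2.3 there. That theorem has
the same conclusion. It assumes in addition that
$\int_{|z|>1}|z|^\delta\nu(dz)<\infty$ for some $\delta\in(0,\gamma]$, and in
place of \eqref{COND} it requires
\begin{enumerate}
\item[(a)] for $\gamma\ge1$: \
$\alpha\bigl(1+\frac{\beta\wedge\delta}\gamma\bigr)>1$ and
$\frac\alpha\gamma\bigl(1+\chi\wedge\frac\delta\gamma\bigr)>1$;
\item[(b)] for $\gamma<1$: \
$\alpha\bigl(1+\frac{\beta\wedge\chi}\gamma\bigr)>1$, \
$\alpha\bigl(\frac1\gamma+\chi\bigr)>1$ and $\alpha+\beta\wedge\chi>1$.
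\end{enumerate}
Condition (a) implies \eqref{COND}, and for $\gamma<1$ the first inequality in (b)
is exactly \eqref{COND}. Theorem \ref{MAIN} also adds the bound \eqref{BESOV} to
\cite[Corollary 2.4]{FJR}, which gives only absolute continuity when no moment of
the large jumps is assumed. As in \cite{FJR}, the exponent $\lambda$ is not
optimised.

\subsection{Diagonal case}

When $\sigma$ does not mix the coordinates, each of them can keep its own
exponents.
\begin{enumerate}
\item[(A3)] The coefficients are bounded,
$\sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_d)$, and for some
$\beta_k\in[0,1]$ and $\chi_k\in(0,1)$,
\[
 |b_k(x)-b_k(y)|\le C|x-y|^{\beta_k},\qquad
 |\sigma_k(x)-\sigma_k(y)|\le C|x-y|^{\chi_k}.
\]
\end{enumerate}

\begin{Theorem}\label{DIAG}
Assume (A1) and (A3). Let $\gamma_k\in(0,2]$ satisfy
$\int_{|z|\le1}|z_k|^{\gamma_k}\nu(dz)<\infty$, and put $\gamma=\max_k\gamma_k$. If
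\begin{equation}\label{CONDDIAG}
 \min\Bigl\{1+\frac{\beta_k}\gamma,\ \frac1{1\vee\gamma_k}+\frac{\chi_k}\gamma\Bigr\}
 >\frac1{\alpha_k},\qquad k=1,\dots,d,
\end{equation}
then the conclusion of Theorem \ref{MAIN} holds.
\end{Theorem}

This contains \cite[Theorem 2.6]{FJR}. Besides moments of the large jumps, that
theorem assumes \eqref{CONDDIAG} with possibly smaller $\beta_k,\chi_k$ when
$\gamma_k\ge1$, and \eqref{CONDDIAG} together with two more inequalities when
$\gamma_k<1$.

\subsection{Structure of the paper}

Section \ref{S:STABLE} spells out the conditions for stable noise. The proof of
Theorem \ref{MAIN} consists of Lemma \ref{INDEX} and Sections \ref{S:TOOL} and
\ref{S:PROOF}. Section \ref{S:DIAG} runs the same argument coordinatewise to
obtain Theorem \ref{DIAG}.

\section{The case of stable noise}\label{S:STABLE}

Let $Z_1,\dots,Z_d$ be independent symmetric stable processes with indices
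$\alpha_1,\dots,\alpha_d$, and let $\alpha^*=\max_k\alpha_k$. Then (A1) holds by
scaling, and any $\gamma\in(\alpha^*,2]$ or $\gamma_k\in(\alpha_k,2]$ is
admissible. So Theorem \ref{MAIN} applies if
\[
 \min\Bigl\{1+\frac\beta{\alpha^*},\ \frac1{1\vee\alpha^*}+\frac\chi{\alpha^*}\Bigr\}>\frac1\alpha,
\]
which for equal indices reads $\alpha+\beta\wedge\chi>1$. Theorem \ref{DIAG}
applies if $\alpha_k\bigl(1+(\beta_k\wedge\chi_k)/\alpha^*\bigr)>1$ for all $k$.

\section{Main technical tool}\label{S:TOOL}

Fix $r_1,\dots,r_d>0$ and set $|h|_\e=\sum_k\e^{-r_k}|h_k|$. The next lemma says
that approximations converge in total variation if their error is polynomially
smaller than the scale on which their densities vary.

\begin{Lemma}\label{TOOL}
Let $K,\theta>0$ and $\e_1\in(0,1]$. Let $(Y,W)$ and $(Y^\e,W^\e)$,
$0<\e\le\e_1$, be random variables in $\R^d\times[0,K]$ such that
\begin{enumerate}
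\item[(i)] the measure $\E[W^\e\one_{\{Y^\e\in dx\}}]$ has a density $g^\e$, and
$\|\Delta_hg^\e\|_1\le K|h|_\e$ for all $h\in\R^d$;
\item[(ii)] $\E|W-W^\e|+\E[1\wedge|Y-Y^\e|_\e]\le K\e^{2\theta}$.
\end{enumerate}
Then $m(dx)=\E[W\one_{\{Y\in dx\}}]$ has a density $g$, and
$\|g-g^\e\|_1\le C\e^\theta$ for all $\e\le\e_1$. The constant depends only on
$K,\theta,r_1,\dots,r_d$.
\end{Lemma}

\begin{proof}
Fix $\e$ and let $\varphi$ be the uniform probability density on the box
$\prod_k[0,\e^{r_k+\theta}]$. On this box $|h|_\e\le d\e^\theta$, and for all
$h\in\R^d$ we have $\|\Delta_h\varphi\|_1\le2\e^{-\theta}(1\wedge|h|_\e)$. Let
$\e'\in\{\e,\e/2\}$, so that $|h|_\e\le|h|_{\e'}\le C|h|_\e$. By (i) and (ii)
respectively,
\begin{align*}
 \|g^{\e'}-g^{\e'}*\varphi\|_1
 &\le\int\|\Delta_{-h}g^{\e'}\|_1\,\varphi(h)\,dh\le C\e^\theta,\\
 \|g^{\e'}*\varphi-m*\varphi\|_1
 &\le\E\|W^{\e'}\varphi(\cdot-Y^{\e'})-W\varphi(\cdot-Y)\|_1\\
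 &\le\E|W-W^{\e'}|+K\,\E\|\Delta_{Y-Y^{\e'}}\varphi\|_1\le C\e^\theta .
\end{align*}
Thus $g^\e$ and $g^{\e/2}$ are both within $C\e^\theta$ of $m*\varphi$, and hence
of each other. Summing a geometric series, we see that $g^{\e/2^n}$ converges in
$L^1$ to some $g$ with $\|g-g^\e\|_1\le C\e^\theta$. By (ii), the measures
$g^{\e/2^n}(x)\,dx$ converge weakly to $m$. Therefore $m(dx)=g(x)\,dx$.
\end{proof}

\section{Proof of Theorem \ref{MAIN}}\label{S:PROOF}

For $p>0$ put
\[
 q=1\wedge p,\qquad\kappa=\min\{1+p\beta,\ q+p\chi\}.
\]
Condition \eqref{COND} says that $\kappa>1/\alpha$ when $p=1/\gamma$. Fix
$p<1/\gamma$ for which this still holds. Lemma \ref{INDEX} gives
$\gamma\ge\alpha$, so
\begin{equation}\label{ORDER}
 \kappa>1/\alpha>p .
\end{equation}

\subsection{Approximation}

For a probability measure $\Q$, let $\|\cdot\|_\Q$ be the norm of $L^2(\Q)$.

\begin{Proposition}\label{APPROX}
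There is $\e_0\in(0,t_0]$ with the following property. Let $t>0$,
$0<\e\le\e_0\wedge t$ and $s=t-\e$. Then there are an event $A$ of positive
probability and an $\F_s$-measurable random vector $U$ such that, with
$\Q=\P(\,\cdot\mid A)$ and
\[
 X^\e(t)=U+\sigma(X(s))\,(Z(t)-Z(s)),
\]
we have
\[
 \P(A^c)\le C\e^{1-p\gamma},\qquad\|X(t)-X(s)\|_\Q\le C\e^q,\qquad
 \|X(t)-X^\e(t)\|_\Q\le C\e^\kappa .
\]
\end{Proposition}

\begin{proof}
\textit{Step 1: removing the large jumps.} Put $\ell=\e^p\le1$ and
$c=\int_{\ell<|z|\le1}z\,\nu(dz)$. Since $\int(1\wedge|z|^\gamma)\,\nu(dz)<\infty$
and $\e\ell^{-\gamma}=\e^{1-p\gamma}\le1$, we have
\begin{equation}\label{NU}
\begin{gathered}
 \e\,\nu(|z|>\ell)\le C\e^{1-p\gamma},\qquad
 \e\int_{|z|\le\ell}|z|^2\nu(dz)\le C\e\ell^{2-\gamma}\le C\ell^2,\\
 \e|c|\le C\e\,(1\vee\ell^{1-\gamma})\le C(\e\vee\ell)=C\e^q .
\end{gathered}
\end{equation}
Let $A$ be the event that $Z$ has no jump of size greater than $\ell$ in $(s,t]$.
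Then $\P(A)=e^{-\e\nu(|z|>\ell)}$, which gives the first estimate. For
$u\in[s,t]$, let $M(u)$ be the compensated sum of the jumps of size at most $\ell$
in $(s,u]$. By the L\'evy--It\^o decomposition,
\begin{equation}\label{LI}
 Z(u)-Z(s)=M(u)-(u-s)c\qquad\text{on }A.
\end{equation}

For $s\le u<v\le t$, the increment $M(v)-M(u)$, the $\sigma$-field $\F_u$ and the
large jumps after time $u$ are mutually independent, and $A$ is determined by the
last two. So under $\Q$ this increment keeps its law and remains independent of
$\F_u$. It\^o's isometry therefore holds under $\Q$, and by \eqref{NU} it gives,
for bounded predictable $H$,
\begin{equation}\label{ITO}
 \Bigl\|\int_s^uH\,dM\Bigr\|_\Q^2\le\frac{C\ell^2}\e\int_s^t\|H(v)\|_\Q^2\,dv .
\end{equation}
The stochastic integral in \eqref{SDE} is a limit in probability of Riemann sums,
so the equation persists under $\Q\ll\P$. With $F=b-\sigma c$, it becomes
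\[
 X(u)=X(s)+B(u)+I(u),\qquad B(u)=\int_s^uF(X(v))\,dv,\quad
 I(u)=\int_s^u\sigma(X(v-))\,dM(v).
\]
By \eqref{NU} and \eqref{ITO}, uniformly in $u\in[s,t]$,
\begin{equation}\label{SIZE}
 |B(u)|\le C\e^q,\qquad\|I(u)\|_\Q\le C\ell,\qquad\|X(u)-X(s)\|_\Q\le C\e^q .
\end{equation}
This proves the second estimate.

\textit{Step 2: freezing $\sigma$.} Let $J=I(t)-\sigma(X(s))M(t)$. Apply
\eqref{ITO} with $H(v)=\sigma(X(v-))-\sigma(X(s))$. By (A2), Jensen's inequality
and \eqref{SIZE},
\[
 \|J\|_\Q\le C\ell\,\e^{q\chi}=C\e^{p+q\chi}\le C\e^\kappa,
\]
because $p+q\chi-(q+p\chi)=(p-q)(1-\chi)\ge0$.

\textit{Step 3: predicting the drift.} Let $\Pi=\E_\Q[\,\cdot\mid\F_s]$ and
\[
 D=\sup_{s\le u\le t}\|B(u)-\Pi B(u)\|_\Q ,
\]
which is finite because $B$ is bounded. The vector $V(v)=X(s)+\Pi B(v)$ is
$\F_s$-measurable, and $\|X(v)-V(v)\|_\Q\le D+C\ell$ by \eqref{SIZE}. Conditional
expectation is the best $\F_s$-measurable approximation in $L^2(\Q)$, so (A2) and
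Jensen's inequality give
\[
 \|F(X(v))-\Pi F(X(v))\|_\Q\le\|F(X(v))-F(V(v))\|_\Q
 \le C(D+\ell)^\beta+C|c|(D+\ell)^\chi .
\]
Integrate in $v$ and use $\e|c|\le C\e^q$. Since
$(D+\ell)^r\le\ell^r(1+D/\ell)$ for $r\in[0,1]$, we obtain
\begin{equation}\label{CLOSED}
 D\le C\e(D+\ell)^\beta+C\e^q(D+\ell)^\chi\le C\e^\kappa(1+D/\ell).
\end{equation}
By \eqref{ORDER}, we can choose $\e_0$ so that the coefficient $C\e^{\kappa-p}$ of
$D$ on the right is at most $1/2$. Then $D\le C\e^\kappa$.

Finally, set $U=X(s)+\Pi B(t)+\e\,\sigma(X(s))c$. By \eqref{LI}, $\Q$-almost surely,
\[
 X(t)-X^\e(t)=B(t)-\Pi B(t)+J,
\]
and the third estimate follows from Steps 2 and 3.
\end{proof}

\subsection{Concluding the proof}\label{S:END}

Fix $t>0$. We apply Lemma \ref{TOOL} with $r_k=1/\alpha$, $\e_1=\e_0\wedge t$ and
\[
 Y=X(t),\qquad W=w(X(t)),\qquad Y^\e=X^\e(t),\qquad W^\e=w(X(t-\e)).
\]

To check (i), write $S=\sigma(X(t-\e))$. Under $\P$, the increment $Z(t)-Z(t-\e)$
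has density $f_\e$ and is independent of $(U,S,W^\e)$. Also $S$ is invertible
where $W^\e>0$. Hence
\[
 g^\e(x)=\E\bigl[W^\e|\det S|^{-1}f_\e(S^{-1}(x-U))\,;\,W^\e>0\bigr].
\]
By (A1), $\|\Delta_yf_\e\|_1\le C\sum_k|y_k|\e^{-1/\alpha_k}\le C|y|\e^{-1/\alpha}$.
Since $W^\e|S^{-1}h|\le|h|$, a change of variables gives
\begin{equation}\label{SHIFT}
 \|\Delta_hg^\e\|_1\le\E\bigl[W^\e\|\Delta_{S^{-1}h}f_\e\|_1\,;\,W^\e>0\bigr]
 \le C|h|\e^{-1/\alpha}.
\end{equation}

To check (ii), note that $\E\xi\le\P(A^c)+\E_\Q\xi$ whenever $0\le\xi\le1$. As $w$
is bounded and $\chi$-H\"older, Proposition \ref{APPROX} yields
\[
 \E|W-W^\e|+\E[1\wedge|Y-Y^\e|_\e]
 \le C\bigl(\e^{1-p\gamma}+\e^{q\chi}+\e^{\kappa-1/\alpha}\bigr)\le C\e^{2\theta},
\]
where $2\theta>0$ is the least of the three exponents.

So $w(x)\mu_t(dx)$ has a density $g_t$, and for all $\e\le\e_0\wedge t$,
\[
 \|\Delta_hg_t\|_1\le2\|g_t-g^\e\|_1+\|\Delta_hg^\e\|_1
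 \le C\e^\theta+C|h|\e^{-1/\alpha}.
\]
For $0<|h|\le1$ choose $\e=\e_0(1\wedge t)|h|^{\alpha/2}$. This gives
\[
 \|\Delta_hg_t\|_1\le C(1\wedge t)^{-1/\alpha}|h|^\eta,\qquad
 \eta=\tfrac12(1\wedge\alpha\theta).
\]
Since $\|g_t\|_1\le\sup w$, we obtain \eqref{BESOV} with
$\lambda=\eta\min_ka_k\in(0,\frac12]$. \qed

\section{Proof of Theorem \ref{DIAG}}\label{S:DIAG}

For $\rho\in(0,1)$ put
\[
 p_k=\rho/\gamma_k,\quad q_k=1\wedge p_k,\quad p=\rho/\gamma,\quad q=1\wedge p,\quad
 \kappa_k=\min\{1+p\beta_k,\ q_k+p\chi_k\}.
\]
By \eqref{CONDDIAG} we can fix $\rho$ so that $\kappa_k>1/\alpha_k$ for all $k$.
Lemma \ref{INDEX} then gives $\kappa_k>p_k\ge p$.

\subsection{Approximation}

Let $\ell_k=\e^{p_k}\le\ell=\e^p$. We follow the proof of Proposition
\ref{APPROX}, now calling a jump small if it lies in
\[
 G=\{z:\ |z|\le1\text{ and }|z_k|\le\ell_k\text{ for all }k\}.
\]
Thus $A$ excludes the jumps outside $G$, the process $M$ is the compensated sum of
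the jumps in $G$, and $c=\int_{\{|z|\le1\}\setminus G}z\,\nu(dz)$. The bounds
\eqref{NU} become
\begin{gather*}
 \e\,\nu(G^c)\le C\e+C\sum_k\e\ell_k^{-\gamma_k}\le C\e^{1-\rho},\qquad
 \e\int_Gz_k^2\,\nu(dz)\le C\ell_k^2,\\
 \e|c_k|\le\e\ell_k\,\nu(G^c)+C\e\,(1\vee\ell_k^{1-\gamma_k})\le C\e^{q_k},
\end{gather*}
where the integral defining $c_k$ was split at $|z_k|=\ell_k$. Hence
$\P(A^c)\le C\e^{1-\rho}$, and \eqref{ITO} holds for $M_k$ with $\ell_k$ in place
of $\ell$. Because $\ell_k\le\ell$ and $q_k\ge q$, the bounds \eqref{SIZE} are
unchanged.

As $\sigma$ is diagonal, $J_k$ involves only $\sigma_k$ and $M_k$, and
$F_k=b_k-\sigma_kc_k$. Step 2 gives
\[
 \|J_k\|_\Q\le C\e^{p_k+q\chi_k}\le C\e^{\kappa_k},
\]
since $p_k-q_k\ge p-q\ge(p-q)\chi_k$. Step 3, applied to $F_k$, gives
\[
 D_k:=\sup_{s\le u\le t}\|B_k(u)-\Pi B_k(u)\|_\Q
 \le C\e(D+\ell)^{\beta_k}+C\e^{q_k}(D+\ell)^{\chi_k}\le C\e^{\kappa_k}(1+D/\ell).
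\]
Now $D\le\sum_kD_k$ and $\kappa_k>p$ for all $k$, so $D\le\ell$ once $\e_0$ is
small enough. Therefore $D_k\le C\e^{\kappa_k}$, and with the same $U$ as before,
\[
 \|X_k(t)-X_k^\e(t)\|_\Q\le C\e^{\kappa_k},\qquad k=1,\dots,d.
\]

\subsection{Concluding the proof}

Apply Lemma \ref{TOOL} to the variables of Section \ref{S:END}, this time with
$r_k=1/\alpha_k$. Since $S$ is diagonal, $W^\e|(S^{-1}h)_k|\le|h_k|$. The first
inequality in \eqref{SHIFT} and (A1) therefore give
$\|\Delta_hg^\e\|_1\le C|h|_\e$, which is (i). Condition (ii) holds with
\[
 2\theta=\min_k\min\{1-\rho,\ q\chi_k,\ \kappa_k-1/\alpha_k\}>0 .
\]
As $|h|_\e\le C|h|\e^{-1/\alpha}$, the last paragraph of Section \ref{S:END}
applies without change and gives \eqref{BESOV}. \qed

\end{document}
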